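# Saturating the Holevo Cramér-Rao bound with finitely many copies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Holevo Cramér-Rao bound is saturable in the limit of collective measurements on infinitely many copies. We study when it is saturated exactly on a finite number of copies. We derive a single-copy condition which is necessary for every finite dimensional model, and sufficient when it holds strictly. The number of copies required is then polynomial in a condition number and does not depend on the Hilbert space dimension. For an open and dense class of low-rank models the condition is necessary and sufficient, and says that the optimal observables commute on the support of the state. In this class partial commutativity is equivalent to finite-copy saturability of the quantum Fisher information. For arbitrary models the condition becomes necessary and sufficient once an arbitrarily weakly informative pure state is appended. We also give a condition for exponentially fast convergence to the bound, and show that every integer occurs as the minimal number of copies.

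## 1. Introduction

### 1.1 Background and motivation

The central result presented in the review by Demkowicz-Dobrzański, Górecki and Guţă [1] is that the Holevo Cramér-Rao (HCR) bound [2] is asymptotically saturable by collective measurements [3–5]. For pure states one copy is enough [6]. For mixed states the known general constructions rely on a Gaussian limit, and they leave an error at every finite number of copies.

Whether this error can be removed has been studied under the name of gap persistence. For full-rank states, a bound that is not saturable on one copy is not saturable on any finite number of copies [7, 8]. Rank-deficient states behave differently. Li [8] found a three-parameter model in which two copies close the gap, and the revised version of [7] contains a two-parameter counterexample to persistence. Which rank-deficient models behave in this way is posed as an open problem in [8]. Single-copy saturability is characterized in [9] by the existence of commuting extensions of the optimal observables.

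The same question arises for the symmetric logarithmic derivative (SLD) bound [10]. It is asymptotically saturable if and only if the commutators of the SLDs have zero mean [11]. Finite-copy saturability requires *partial commutativity*, meaning that the commutators vanish when compressed to the support of the state [7, 12]. On one copy this is not sufficient [13].

In this paper we replace the isolated examples by a criterion and a general construction. The construction combines three known ideas: Arthurs–Kelly pointers [14], whose use for approaching the HCR bound is discussed in [15], two-stage measurements [16], and the link between second moments and separable operators [17]. The new step is to control the noise of such a measurement in operator norm, so that the remaining error can be cancelled exactly.

### 1.2 Estimation framework and notation

Let $\rho_\theta$, $\theta\in\mathbb R^p$, be a smooth model on a $d$-dimensional space $\mathcal H$. We work at an interior point $\theta=0$ where the derivatives $\partial_i\rho$ are linearly independent. The state $\rho=\rho_0$ has rank $r$ and support $\mathcal S$. The projector onto $\mathcal S$ is $P$, and $\Pi=P^{\otimes n}$. Positivity implies $P^\perp\partial_i\rho P^\perp=0$. The cost matrix is assumed positive definite, and a linear change of parameters makes it the identity.

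As in [1], $\mathrm{tr}$ and $\mathcal I$ refer to the parameter space, while $\mathrm{Tr}$ and $\mathbb 1$ refer to the Hilbert space. For a tuple $\mathbf X$ of Hermitian operators, a vector $z\in\mathbb C^p$ and a state $\sigma$ we write
$$X(z)=\sum_i z_iX_i,\qquad Z_\sigma[\mathbf X]=\mathrm{Tr}(\sigma\mathbf X\mathbf X^T).$$
The HCR bound is
$$\mathcal C^{\rm H}=\min_{\mathbf X,V}\big\{\mathrm{tr}\,V \;\big|\; V\text{ real},\ V\ge Z_\rho[\mathbf X],\ \mathrm{Tr}(X_i\partial_k\rho)=\delta_{ik}\big\}.\tag{1}$$
Let $\mathcal C^n$ be the infimum of $\mathrm{tr}\,\Sigma$ over the covariance matrices $\Sigma$ of locally unbiased (l.u.) estimators on $n$ copies, and let
$$\Delta_n=n\,\mathcal C^n-\mathcal C^{\rm H}\ge0.$$
Asymptotic saturability is the statement $\Delta_n\to0$. We say that the bound is *saturable on $n$ copies* if $\Delta_n=0$.

The sum of an operator $O$ over $n$ copies is denoted $O^{(n)}$. For a $p\times p$ block operator $G=(G_{ij})$, the operator $G^{(n)}$ and the matrix $G(\sigma)=\mathrm{Tr}(\sigma G)$ are defined blockwise, and $G^{\rm s}_{ij}=(G_{ij}+G_{ji})/2$. We call $G$ *symmetric* if its blocks are Hermitian and $G_{ij}=G_{ji}$. We call it *separable* if it is a finite sum of terms $uu^T\otimes E$ with $u\in\mathbb R^p$ and $E\ge0$. Separable operators form a closed convex cone.

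### 1.3 Structure of the paper and main results

Sec. 2 states the criterion and proves its necessity. Sec. 3 constructs joint measurements with prescribed noise, and Sec. 4 turns them into optimal estimators. Sec. 5 derives consequences and Sec. 6 contains examples. The main results are the following.

1. A single-copy condition is necessary for finite-copy saturability. Its strict form gives $\Delta_n=0$ for all $n$ above a dimension-free threshold (Sec. 2.2).
2. Under a nondegeneracy assumption at $\rho$, the linear part of the condition is equivalent to exponential decay of $\Delta_n$ (Sec. 2.2).
3. For transversal models, which are generic when $d\ge2r+p-1$, the HCR bound is saturable on finitely many copies if and only if $P[X_i,X_j]P=0$ for the optimal $\mathbf X$ (Sec. 5.1).
4. For every model, the condition is equivalent to finite-copy saturability in the presence of an arbitrarily weak auxiliary pure model (Sec. 5.2).
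5. The threshold can grow linearly with the condition number, it takes every integer value, and strictness cannot be dropped (Sec. 6).

## 2. Saturability criterion

### 2.1 Optimality conditions for the HCR bound

We first recall the Lagrange conditions for (1). Closely related dual formulations appear in [9, 18].

**Lemma 1.** *A feasible pair $(\mathbf X,V)$ is optimal if and only if there is a Hermitian matrix $W\ge0$ with $\mathrm{Re}\,W=\mathcal I$ such that*
$$(V-Z_\rho[\mathbf X])W=0,\qquad X(We_i)\rho+\rho X(We_i)^\dagger=2\sum_kV_{ik}\partial_k\rho ,\tag{2}$$
*where $e_i$ is the standard basis. In this case $V>0$ and $\mathrm{Tr}(\rho\mathbf X)=0$.*

*Proof.* The problem is convex and its inequality constraint is strictly feasible. Optimality is therefore equivalent to the Karush–Kuhn–Tucker conditions for
$$\mathrm{tr}\,V-\mathrm{tr}\,W(V-Z_\rho[\mathbf X])-2\sum_{ik}\Lambda_{ik}\big(\mathrm{Tr}(X_i\partial_k\rho)-\delta_{ik}\big).$$
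Variation of $V$ gives $\mathrm{Re}\,W=\mathcal I$, and complementary slackness gives the first equation. Variation of $X_i$ gives the second equation with $\Lambda$ in place of $V$. Tracing it against $X_l$ yields $\Lambda_{il}=\mathrm{Re}(Z_\rho[\mathbf X]W)_{li}=V_{li}$, and its trace yields $\mathrm{Tr}(\rho X_i)=0$. Finally, if $u^TVu=0$ for a real $u$, then $X(u)P=0$ and hence $u_k=\mathrm{Tr}(X(u)\partial_k\rho)=0$. ∎

By the Leibniz rule, the second equation in (2) also holds with $\mathbf X^{(n)}$ and $\rho^{\otimes n}$ in place of $\mathbf X$ and $\rho$. Note also that $W\le W+\overline W=2\mathcal I$.

### 2.2 Formulation of the criterion

Fix any triple $(\mathbf X,V,W)$ from Lemma 1 and put
$$A_i=PX_iP,\qquad B_i=P^\perp X_iP.$$
For a unit vector $\psi\in\mathcal S$, consider the following conditions on an unknown *real* symmetric matrix $V_\psi$:
$$W\big(V_\psi-Z_\psi[\mathbf X]\big)W=0,\tag{3}$$
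$$V_\psi\ge Z_\psi[\mathbf A].\tag{4}$$
The matrix $V$ satisfies both conditions if $\psi$ is replaced by $\rho$. The criterion asks for the same relations at every state in the support.

**Theorem.**

*(i) If $\Delta_n=0$ for some $n$, then (3) and (4) have a common solution for every $\psi$.*

*(ii) Suppose that $V>Z_\rho[\mathbf A]$, and that for every $\psi$ equation (3) has a solution with $V_\psi>Z_\psi[\mathbf A]$. Then there is $n_0$ such that, for every $n\ge n_0$, a finite-outcome measurement on $n$ copies admits an l.u. estimator with covariance exactly $V/n$. In particular $\Delta_n=0$. If all these strict inequalities hold with margin $\gamma\mathcal I$, one may take*
$$n_0=\lceil\kappa^{c}\rceil,\qquad \kappa=4p\max_i\|X_iP\|^2/\gamma,\tag{5}$$
*where $c$ is an absolute constant.*

*(iii) If $V>Z_\rho[\mathbf A]$ and (3) is solvable for every $\psi$, then $\Delta_n=O(e^{-bn})$. If (3) is unsolvable for some $\psi$, then $\Delta_n\ge b/n^2$ for all $n$. In both cases $b>0$ depends on the model.*

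### 2.3 Necessity

*Proof of (i).* Take an l.u. estimator $\tilde\theta$ on $n$ copies with finite covariance $\Sigma$. A Naimark dilation represents $n\tilde\theta$ by commuting observables $Y_i$ on a space containing $\mathcal H^{\otimes n}$. Their domains contain $\mathcal S^{\otimes n}$. By (2) and local unbiasedness,
$$\mathrm{Re}\,\mathrm{Tr}\big(\rho^{\otimes n}\,Y_l\,X(We_i)^{(n)}\big)=nV_{il}.\tag{6}$$
Write $W=\sum_sw_sw_s^\dagger$. Expanding the squares, and using (6) and $\mathrm{tr}(WZ_\rho[\mathbf X])=\mathrm{tr}\,V$, gives
$$\varepsilon^2:=\sum_s\Big\|\big(Y(w_s)-X(w_s)^{(n)}\big)\sqrt{\rho^{\otimes n}}\Big\|_2^2=n^2\,\mathrm{tr}\,\Sigma-n\,\mathcal C^{\rm H}.\tag{7}$$
The single-copy form of this identity is used in [9].

If $\Delta_n=0$, choose estimators with $\varepsilon\to0$. Then $(Y(z)-X(z)^{(n)})\Pi\to0$ for all $z\in\mathrm{Range}\,W$. Since $Y_i$ is the Hermitian part of $Y(We_i)$, we also get $\Pi Y_i\Pi\to A_i^{(n)}$.

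The second moments $(Y_i\Pi)^\dagger Y_j\Pi$ are bounded and separable. Along a subsequence they converge to a separable $\Gamma$ such that, for $z,z'\in\mathrm{Range}\,W$,
$$\Gamma\ge\mathbf A^{(n)}\mathbf A^{(n)T},\qquad z^\dagger\Gamma z'=\Pi X(z)^{(n)\dagger}X(z')^{(n)}\Pi,\qquad \Gamma(\rho^{\otimes n})=nV.\tag{8}$$
The last equality follows from (6). Let $\alpha=\langle\psi|\mathbf A|\psi\rangle$. Evaluating the first two relations in the state $\psi^{\otimes n}$ shows that
$$V_\psi=\tfrac1n\Gamma(\psi^{\otimes n})-(n-1)\alpha\alpha^T$$
is a real solution of (3) and (4). ∎

*Proof of the lower bound in (iii).* The state $\sigma=|\psi\rangle\langle\psi|\otimes\rho^{\otimes(n-1)}$ is bounded by a multiple of $\rho^{\otimes n}$, with a constant independent of $n$. Moreover,
$$Z_\sigma[\mathbf X^{(n)}]=Z_\psi[\mathbf X]+(n-1)Z_\rho[\mathbf X].$$
By (2), (7) and the Cauchy–Schwarz inequality, the real matrix $Z_\sigma[\mathbf Y]-(n-1)V$ solves (3) up to an error $O(\sqrt n\,\varepsilon+\varepsilon^2)$. If the linear equation (3) has no solution, this error is bounded away from zero. Hence $\varepsilon^2\ge b/n$, and $\Delta_n=\inf\varepsilon^2/n\ge b/n^2$. ∎

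## 3. Joint measurements with prescribed noise

For the converse we need a measurement on $\mathcal S^{\otimes n}$ whose moments satisfy (8) exactly. For a measurement $M$ with outcomes in $\mathbb R^p$, define the first moments, second moments and noise by
$$T_i=\int x_i\,M(dx),\qquad \Gamma_{ij}=\int x_ix_j\,M(dx),\qquad N=\Gamma-\mathbf T\mathbf T^T.$$
Since $N_{ij}-N_{ji}=-[T_i,T_j]$, only $N^{\rm s}$ has to be controlled once $\mathbf T$ is fixed.

**Proposition.** *Let $\mathbf A$ be a Hermitian tuple on $\mathcal S$, let $\hat V$ be a symmetric block operator, and put $G=\hat V-\mathbf A\mathbf A^T$. Let $\mathcal D$ be a set of real symmetric matrices containing $0$. Suppose that $\kappa\ge2$ bounds $p$ and the norms of all $A_i$, $\hat V_{ij}$ and $D\in\mathcal D$. Assume that*

- *$G(\rho)\ge\mathcal I$;*
- *for every state $\sigma$ on $\mathcal S$ there is $D\in\mathcal D$ with $G(\sigma)+D\ge\mathcal I$.*

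*Then, for an absolute constant $c$ and all $n\ge\kappa^c$, there is a finite measurement $\{F_D\}$ on $\mathcal S^{\otimes n}$ with outcomes in $\mathcal D$ and with the following properties. First, $\mathrm{Tr}(\rho^{\otimes n}F_0)\ge1-e^{-n/\kappa^c}$. Second, for every real symmetric $D'$ with $\|D'\|\le1/16$, there is a finite measurement with first moments $\mathbf A^{(n)}$ and noise*
$$G^{(n)}+n\sum_D(D+D')\otimes F_D.\tag{9}$$

The rest of this section proves the Proposition. Within this section, $O(f)$ denotes a quantity of norm at most $\kappa^{c'}f$ for an absolute constant $c'$. We write
$$G=\hat R-i\hat\Omega,\qquad \hat R=G^{\rm s},\qquad \hat\Omega_{ij}=\tfrac1{2i}[A_i,A_j].$$

### 3.1 Adding noise

**Lemma 2.** *(a) If $E$ is symmetric and $\|E_{ij}\|\le1/p$, then $\mathcal I\otimes\mathbb 1+E$ is separable.*

*(b) Let a measurement have first moments $\mathbf T$ and noise $N$. If $Q$ is separable and $s>0$, then some finite measurement has first moments $\mathbf T$ and noise $N+Q+s\,\mathcal I\otimes\mathbb 1$.*

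*Proof.* The operator in (a) equals
$$\sum_ie_ie_i^T\otimes\big(\tfrac1p\mathbb 1+E_{ii}\big)+\tfrac12\sum_{i<j}\sum_\pm(e_i\pm e_j)(e_i\pm e_j)^T\otimes\big(\tfrac1p\mathbb 1\pm E_{ij}\big).$$
For (b), part (a) shows that for small $\eta>0$
$$Q+s\,\mathcal I\otimes\mathbb 1-\tfrac\eta{1-\eta}\Gamma=\sum_ju_ju_j^T\otimes E_j,\qquad E_j\geq 0.$$
After rescaling the $u_j$ we may assume $\sum_jE_j\le\mathbb 1$.

With probability $1-\eta$, perform the given measurement and divide its outcome by $1-\eta$. With probability $\eta$, measure $\{E_j\}$ and output $\pm u_j/\sqrt\eta$ with a fair random sign, or $0$ on the remaining outcome. The first moments are unchanged, and the second moments are $\Gamma+Q+s\,\mathcal I\otimes\mathbb 1$.

Normalization and the first two moments are finitely many linear constraints. Carathéodory's theorem therefore gives a finite measurement with the same moments. ∎

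### 3.2 An exactly unbiased pointer measurement

**Lemma 3.** *Let $R\ge\mathcal I/2$ be a real matrix. If $k$ exceeds a fixed power of $\kappa$, there is a measurement on $\mathcal S^{\otimes k}$ with first moments $\mathbf A^{(k)}$ and*
$$N^{\rm s}=\frac k2R\otimes\mathbb 1+\frac1{2k}\Big(\hat\Omega^{(k)}R^{-1}\hat\Omega^{(k)T}\Big)^{\rm s}+O(\sqrt k).\tag{10}$$
*The transpose acts on parameter indices only.*

*Proof.* Let $t\in\mathbb R^p$ be a centred Gaussian vector with covariance $R^{-1}/(2k)$ and density $\phi(t)^2$. Then $\mathbb E|t|^j=O(k^{-j/2})$ for $j\le4$. For a Hermitian tuple $\tilde{\mathbf A}$ with $\|\tilde A_j-A_j\|\le1$, put $U(t)=e^{-i\tilde A(t)}$ and
$$H_j(t)=iU^\dagger\partial_jU=\int_0^1e^{is\tilde A(t)}\tilde A_je^{-is\tilde A(t)}ds=\tilde A_j+\tfrac i2[\tilde A(t),\tilde A_j]+O(|t|^2).$$
The remainder bound holds for all $t$, so $\mathbb EH_j=\tilde A_j+O(1/k)$.

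The continuous map $\tilde{\mathbf A}\mapsto\mathbf A-(\mathbb E\mathbf H-\tilde{\mathbf A})$ therefore sends this compact convex set of tuples into itself. By Brouwer's theorem it has a fixed point. At the fixed point $\mathbb E\mathbf H=\mathbf A$ and $\tilde{\mathbf A}=\mathbf A+O(1/k)$. Consequently
$$\delta_j(t):=(H_j(t)-A_j)^{(k)}=\sum_l\hat\Omega^{(k)}_{jl}t_l+O(k|t|^2+1).\tag{11}$$

Apply the isometry $\Psi\mapsto\phi(t)U(t)^{\otimes k}\Psi$ into $L^2(\mathbb R^p)\otimes\mathcal S^{\otimes k}$, and measure the commuting observables $i\partial_j$. We have
$$i\partial_j\big(\phi\,U^{\otimes k}\big)=\phi\,U^{\otimes k}\big(A_j^{(k)}+\delta_j(t)-ik(Rt)_j\big).$$
The first moments are thus $\mathbf A^{(k)}$, and
$$N_{ij}=\mathbb E\,\big(\delta_i+ik(Rt)_i\big)\big(\delta_j-ik(Rt)_j\big).$$
The cross terms are antisymmetric in $i,j$ and drop out of $N^{\rm s}$. Inserting (11) gives (10). ∎

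### 3.3 Choosing the pointer from a pilot sample

The appropriate $R$ depends on the input state. We choose it from a small random subset of the copies.

*Pilot measurement.* Pick one of the Hermitian operators $A_i$, $\hat R_{ij}$ ($i\le j$), $\hat\Omega_{ij}$ ($i<j$) uniformly at random and measure it. This defines a single-copy measurement $\{M_a\}$. Rescaling its outcomes gives vectors $\alpha(a)$, real symmetric matrices $\varrho(a)$ and real antisymmetric matrices $\omega(a)$, all of size $O(1)$, such that
$$\sum_a\alpha(a)M_a=\mathbf A,\qquad\sum_a\varrho(a)\otimes M_a=\hat R,\qquad\sum_a\omega(a)\otimes M_a=\hat\Omega.$$
For a string $\mathbf a=(a_1,\dots,a_n)$ put $M_{\mathbf a}=\bigotimes_uM_{a_u}$. For a subset $I$ of the copies, let $\varrho_I$ and $\omega_I$ be the averages over $I$, and let $g_I=\varrho_I-i\omega_I$.

Choose $I$ uniformly among the subsets of size $m\le n/2$, and measure the copies in $I$. Call the outcome *good* if
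$$g_I+D_I\ge\mathcal I/2\quad\text{for some }D_I\in\mathcal D.\tag{12}$$
In that case fix such a $D_I$, taking $D_I=0$ whenever possible, and put $R_I=\varrho_I+D_I$. Otherwise put $D_I=0$ and $R_I=\mathcal I$. Define
$$F_D=\mathbb E_I\sum_{\mathbf a:\,D_I=D}M_{\mathbf a}.$$

*Bad outcomes are rare on every input.* Take any state on $\mathcal S^{\otimes n}$, possibly entangled, and measure the pilot copies one at a time. Let $\sigma_u$ be the state of copy $u$ conditioned on the earlier outcomes. The matrices $\varrho(a_u)-i\omega(a_u)-G(\sigma_u)$ are bounded martingale differences. Azuma's inequality, applied entrywise, gives
$$\|g_I-G(\bar\sigma)\|\le\tfrac12,\qquad\bar\sigma=\tfrac1m\sum_{u\in I}\sigma_u,$$
except with probability at most $4p^2e^{-m/\kappa^{c_1}}$, where $c_1$ is absolute.

Since $\bar\sigma$ is a state, this event implies (12). The input was arbitrary, so for each $I$
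$$\sum_{\mathbf a\ \rm bad}M_{\mathbf a}=O(1/m)\tag{13}$$
in operator norm. For the input $\rho^{\otimes n}$ we have $\bar\sigma=\rho$, and the same event implies $D_I=0$. Hence
$$\mathrm{Tr}(\rho^{\otimes n}F_0)\ge1-4p^2e^{-m/\kappa^{c_1}}.\tag{14}$$

*Noise of the combined measurement.* Apply Lemma 3 with $R=R_I$ to the remaining $k=n-m$ copies, and add $\sum_{u\in I}\alpha(a_u)$ to the outcome. For every $I$ the first moments are exactly $\mathbf A^{(n)}$. The noise is therefore the average over $I$ of two terms: the pilot noise, which is $O(m)$, and the conditional pointer noise.

In the product $\hat\Omega^{(k)}_{il}\hat\Omega^{(k)}_{jl'}$, the terms that act twice on the same copy contribute $O(k)$. Thus
$$\hat\Omega^{(k)}_{il}\hat\Omega^{(k)}_{jl'}=k^2\sum_{\mathbf a}(\omega_{I^c})_{il}(\omega_{I^c})_{jl'}M_{\mathbf a}+O(k).$$
For each fixed $\mathbf a$, the variance bound for sampling without replacement gives $\mathbb E_I\|\omega_{I^c}-\omega_I\|=O(m^{-1/2})$. We also have $\|\sum_{\mathbf a}f(\mathbf a)M_{\mathbf a}\|\le\max|f|$ for any real function $f$. Equation (10) now yields
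$$N^{\rm s}=\frac n2\sum_{\mathbf a}\mathbb E_I\big[R_I+\omega_IR_I^{-1}\omega_I^T\big]\otimes M_{\mathbf a}+O\big(m+n/\sqrt m\big).\tag{15}$$

*Comparison with the target.* The symmetric part of (9) is exactly
$$n\sum_{\mathbf a}\mathbb E_I\big[\varrho_I+D_I\big]\otimes M_{\mathbf a}+nD'\otimes\mathbb 1.$$
Its antisymmetric part agrees with that of $N$. By (13) and (15), the difference between (9) and $N$ is
$$\frac n2\,\mathbb E_I\sum_{\mathbf a\ \rm good}\big[R_I-\omega_IR_I^{-1}\omega_I^T\big]\otimes M_{\mathbf a}+nD'\otimes\mathbb 1+O\big(m+n/\sqrt m\big).\tag{16}$$
For a good outcome, the real form of (12) reads
$$\begin{pmatrix}R_I&\omega_I\\ \omega_I^T&R_I\end{pmatrix}\ge\tfrac12 .$$
Its Schur complement $R_I-\omega_IR_I^{-1}\omega_I^T$ is therefore at least $\mathcal I/2$.

Using (13) again, (16) equals a separable operator, plus $\frac{3n}{16}\mathcal I\otimes\mathbb 1$, plus a symmetric error $O(m+n/\sqrt m)$. Choose $m=\lceil n/\kappa^{c_2}\rceil$ and $n\ge\kappa^c$, with first $c_2$ and then $c$ large enough. Every block of the error then has norm at most $n/(16p)$, and (14) gives the stated bound on $F_0$.

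By Lemma 2(a), (16) is a separable operator plus $\frac n8\mathcal I\otimes\mathbb 1$. Lemma 2(b) adds exactly this amount of noise, which proves the Proposition. ∎

## 4. Construction of the saturating measurement

### 4.1 From the support to the whole space

The next step uses the Gram matrix argument familiar from pure state models [6].

**Lemma 4.** *Let a finite measurement on $\mathcal S^{\otimes n}$ have first moments $\mathbf A^{(n)}$. Suppose that its second moments satisfy, for some $E\ge0$ and all $z,z'\in\mathrm{Range}\,W$,*
$$z^\dagger\Gamma z'=\Pi X(z)^{(n)\dagger}X(z')^{(n)}\Pi+(z^\dagger z')E.\tag{17}$$
*Put $\bar\Gamma=\Gamma(\rho^{\otimes n})$. Then there is a finite measurement on $\mathcal H^{\otimes n}$ with the same outcome distribution in the state $\rho^{\otimes n}$, whose first moments satisfy*
$$\Big|\sum_kV_{ik}\mathrm{Tr}\big(T_l\,\partial_k\rho^{\otimes n}\big)-\bar\Gamma_{il}\Big|\le2\sqrt{\bar\Gamma_{ll}\,\mathrm{Tr}(\rho^{\otimes n}E)}.\tag{18}$$

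*Proof.* Dilate the measurement to projectors $Q_x$ and put $Y_i=\sum_xx_iQ_x$. Let $v_s$ be an orthonormal basis of $\mathrm{Range}\,W$. For $\Psi_0,\Psi_s\in\mathcal S^{\otimes n}$ the assumptions give
$$\Big\|\Psi_0+\sum_sY(v_s)\Psi_s\Big\|^2=\Big\|\Psi_0+\sum_sX(v_s)^{(n)}\Psi_s\Big\|^2+\sum_s\langle\Psi_s|E|\Psi_s\rangle.$$
Hence there is a contraction $J$ from the dilation space into $\mathcal H^{\otimes n}$ with
$$J\Pi=\Pi,\qquad JY(z)\Pi=X(z)^{(n)}\Pi\quad\text{for }z\in\mathrm{Range}\,W.$$
Being a contraction, it also satisfies $J^\dagger\Pi=\Pi$. The operators $JQ_xJ^\dagger$, together with $\mathbb 1-JJ^\dagger$ assigned to the outcome $0$, form a measurement with the required distribution. Its first moments are $T_l=JY_lJ^\dagger$.

Let $z=We_i$, so that $|z|\le2$. By (2), the sum in (18) equals
$$\mathrm{Re}\,\mathrm{Tr}\big(\rho^{\otimes n}Y_lJ^\dagger JY(z)\big).$$
Replacing $J^\dagger J$ by $\mathbb 1$ turns this into $\mathrm{Re}(\bar\Gamma W)_{li}=\bar\Gamma_{li}$. The error is bounded by the Cauchy–Schwarz inequality, because $\Pi Y(z)^\dagger(\mathbb 1-J^\dagger J)Y(z)\Pi=|z|^2E$. ∎

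### 4.2 Exact saturation

Assume that (3) is solvable for every $\psi$. By linearity it is then solvable with any Hermitian $\sigma$ on $\mathcal S$ in place of $\psi$.

Let $\mathcal L$ be the space of real symmetric matrices $D$ with $WDW=0$. Define $\hat V(\sigma)$ as the solution of (3) orthogonal to $\mathcal L$, plus $\mathrm{Tr}\,\sigma$ times the component of $V$ in $\mathcal L$. This is linear in $\sigma$, so it defines a symmetric block operator $\hat V$, and $\hat V(\rho)=V$.

Put $G=\hat V-\mathbf A\mathbf A^T$. For $z,z'\in\mathrm{Range}\,W$, equation (3) gives $z^\dagger Gz'=B(z)^\dagger B(z')$. Therefore
$$z^\dagger\big(\mathbf A^{(n)}\mathbf A^{(n)T}+G^{(n)}\big)z'=\Pi X(z)^{(n)\dagger}X(z')^{(n)}\Pi.\tag{19}$$
The expectation of $\mathbf A^{(n)}\mathbf A^{(n)T}+G^{(n)}$ in the state $\rho^{\otimes n}$ is $nV$.

*Proof of (ii).* The solutions of (3) form the affine space $\hat V(\psi)+\mathcal L$. By compactness of the unit sphere, they can be chosen with a common margin $\gamma>0$. Convex combinations give solutions $V_\sigma$ with the same margin for mixed states.

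Let $x=\max_i\|X_iP\|$. Every positive solution, including $V$, obeys
$$\mathrm{tr}\,V_\sigma=\mathrm{tr}\big(WZ_\sigma[\mathbf X]\big)\le2px^2.$$
The operators $\hat V_{ij}$ thus have norm at most $4px^2$. The same bound holds for $V_\sigma-\hat V(\sigma)$, which is the component of $V_\sigma-V$ in $\mathcal L$. We also get $\gamma\le2x^2$, so $\kappa\ge2p$.

The Proposition therefore applies to $\mathbf A/\sqrt\gamma$ and $\hat V/\gamma$, with $\kappa$ from (5) and $\mathcal D=\{D\in\mathcal L:\|D\|\le\kappa\}$. Choose
$$D'=-\sum_DD\;\mathrm{Tr}(\rho^{\otimes n}F_D)\in\mathcal L.$$
Its norm is at most $\kappa e^{-n/\kappa^c}$, which is below $1/16$ once $n$ exceeds a larger fixed power of $\kappa$.

Multiplying the outcomes by $\sqrt\gamma$, we obtain a finite measurement with first moments $\mathbf A^{(n)}$ and
$$\Gamma=\mathbf A^{(n)}\mathbf A^{(n)T}+G^{(n)}+\gamma n\sum_D(D+D')\otimes F_D.$$
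The last term vanishes between vectors of $\mathrm{Range}\,W$ and has zero expectation in $\rho^{\otimes n}$. By (19), Lemma 4 applies with $E=0$ and $\bar\Gamma=nV$. Since $V$ is invertible, (18) becomes
$$\mathrm{Tr}\big(T_l\,\partial_k\rho^{\otimes n}\big)=n\delta_{kl}.$$
The outcome has mean zero. Divided by $n$, it is an l.u. estimator with covariance $V/n$. ∎

Any larger sample can be split into blocks of sizes between $n_0$ and $2n_0$. Under the assumptions of (ii), the HCR bound is therefore attained exactly with blocks of bounded size.

### 4.3 Exponential convergence

*Proof of the upper bound in (iii).* Choose $\gamma>0$ with $G(\rho)\ge\gamma\mathcal I$. Choose $\lambda>0$ with $G(\sigma)/\gamma+\lambda\mathcal I\ge\mathcal I$ for all states $\sigma$. Apply the Proposition with the same rescaling as above, now with $\mathcal D=\{0,\lambda\mathcal I\}$, $D'=0$ and a sufficiently large $\kappa$.

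Then (17) holds with $E=\gamma\lambda nF_{\lambda\mathcal I}$, whose expectation in $\rho^{\otimes n}$ is exponentially small. Hence $\bar\Gamma-nV$ is exponentially small. By (18), so is the difference between the Jacobian $\mathrm{Tr}(T_l\partial_k\rho^{\otimes n})$ and $n\mathcal I$. Multiplying the outcome by the inverse Jacobian gives an l.u. estimator with $n\Sigma=V+O(e^{-bn})$. ∎

## 5. Consequences

### 5.1 Transversal models and partial commutativity

Call a model *transversal* if
$$P^\perp\Big(\sum_iz_i\,\partial_i\rho\Big)\psi\ne0\qquad\text{for all nonzero }z\in\mathbb C^p,\ \psi\in\mathcal S.$$
This says that the kernel of a linear map $\mathbb C^p\otimes\mathbb C^r\to\mathbb C^{d-r}$ contains no product vector. Product vectors form a projective variety of dimension $p+r-2$. For $d\ge2r+p-1$, transversality therefore holds for an open and dense set of derivatives.

**Corollary 1.** *Let the model be transversal and let $\mathbf X$ be optimal in (1). The following are equivalent:*

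1. *$\Delta_n=0$ for some $n$;*
2. *$\Delta_n=0$ for all large $n$;*
3. *$\Delta_n=o(n^{-2})$;*
4. *$P[X_i,X_j]P=0$ for all $i,j$.*

*Moreover, the SLD bound is saturable on finitely many copies if and only if the SLDs satisfy $P[L_i,L_j]P=0$ for all $i,j$.*

*Proof.* The off-diagonal block of (2) gives
$$B(Wz)\rho=2\sum_k(Vz)_k\,P^\perp\partial_k\rho\,P.$$
For $z\ne0$ the right-hand side is injective on $\mathcal S$. Hence $W$ is invertible and $B(z)$ is injective for all $z\ne0$.

It follows that $V=Z_\rho[\mathbf X]$, and that $Z_\sigma[\mathbf X]>Z_\sigma[\mathbf A]$ for every state $\sigma$ on $\mathcal S$. Condition (3) reduces to $V_\psi=Z_\psi[\mathbf X]$. This matrix is real for all $\psi$ exactly when condition 4 holds, so the Theorem gives the equivalence.

Saturability of the SLD bound and partial commutativity each imply $\mathrm{Tr}(\rho[L_i,L_j])=0$. In that case the SLD and HCR bounds coincide, and $\mathbf X=F_Q^{-1}\mathbf L$ is optimal, where $F_Q$ is the quantum Fisher information matrix [1, Sec. 2.6]. The last claim now follows from condition 4. ∎

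### 5.2 Arbitrary models

The distance between the necessary and the sufficient condition can be bridged by an arbitrarily small amount of additional information.

**Corollary 2.** *For every model there is a pure state model $\phi_\theta$ on $\mathbb C^{p+1}$ such that $\rho_\theta\otimes\phi_{\epsilon\theta}$ has HCR bound $\mathcal C^{\rm H}/(1+\epsilon^2)$. Conditions (3) and (4) have a common solution for every $\psi$ if and only if, for every $\epsilon>0$, this product model saturates its HCR bound on finitely many copies.*

*Proof.* Take vectors $\xi_j\perp|0\rangle$ with Gram matrix $V$, and define
$$|\phi_\theta\rangle\propto|0\rangle+\tfrac12\sum_j(WV^{-1}\theta)_j|\xi_j\rangle,\qquad\Xi_j=|\xi_j\rangle\langle0|+|0\rangle\langle\xi_j|.$$
Direct substitution shows that $(\boldsymbol\Xi,V)$ is feasible for this model and satisfies (2) with the same $W$. For the product model, the same is then true of
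$$\mathbf X'=\frac{\mathbf X\otimes\mathbb 1+\epsilon\,\mathbb 1\otimes\boldsymbol\Xi}{1+\epsilon^2},\qquad V'=\frac V{1+\epsilon^2}.$$
Lemma 1 gives the value of the bound.

Write $V'_\psi=(V_\psi+\epsilon^2V)/(1+\epsilon^2)^2$. The conditions for the product model become (3) and
$$V_\psi+\epsilon^2V\ge Z_\psi[\mathbf A].$$
If (4) holds, this inequality is strict. So is the required inequality at $\rho$, which reads $(1+\epsilon^2)V>Z_\rho[\mathbf A]$. Part (ii) of the Theorem applies.

Conversely, part (i) supplies solutions for every $\epsilon>0$. They are bounded below and their trace is fixed by (3). A limit point as $\epsilon\to0$ solves (3) and (4). ∎

### 5.3 Full-rank states

Part (i) also recovers the persistence theorem of [7, 8]. If $\rho>0$ then $\mathbf A=\mathbf X$, so $V_\psi-Z_\psi[\mathbf X]$ is positive and is annihilated by $W$. Its sum over an orthonormal basis is a real positive matrix $Q$ with $\mathrm{tr}\,Q=\mathrm{tr}(WQ)=0$. Thus $Z_\psi[\mathbf X]$ is real for every $\psi$. The $X_i$ then commute, and one copy suffices.

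## 6. Examples

### 6.1 Two-parameter two-qubit model

Let a nearly maximally mixed qubit and a pure qubit carry the same small Bloch displacement $(s_1,s_2)$:
$$\rho_\theta=\tfrac12\big(\mathbb 1+as_1\sigma_x+as_2\sigma_y\big)\otimes\tfrac12\Big(\mathbb 1+s_1\sigma_x+s_2\sigma_y+\sqrt{1-s_1^2-s_2^2}\,\sigma_z\Big).$$
Here $a>0$. The relative weight of the two directions is set by a number $0<t\le1/2$ through
$$\theta_1=(a^2+t)s_1,\qquad\theta_2=(a^2+1-t)s_2.$$
The conditions of Lemma 1 are satisfied by
$$X_1=a\sigma_x\otimes\mathbb 1+t\,\mathbb 1\otimes\sigma_x,\qquad X_2=a\sigma_y\otimes\mathbb 1+(1-t)\,\mathbb 1\otimes\sigma_y,$$
$$V=\mathrm{diag}[a^2+t,\ a^2+1-t],\qquad W=ww^\dagger,\qquad w=(1,-i)^T.$$
Thus $\mathcal C^{\rm H}=1+2a^2$ and $V-Z_\rho[\mathbf A]=\mathrm{diag}[t,1-t]>0$.

Identify $\mathcal S$ with the first qubit and put $\zeta=\langle\psi|\sigma_z|\psi\rangle$. Condition (3) reads $\mathrm{tr}\,V_\psi=1+2a^2(1+\zeta)$. The smallest trace of a real matrix satisfying (4) is $2a^2(1+|\zeta|)$. The Theorem therefore gives a transition at $a=1/2$.

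- For $a<1/2$ the bound is saturated exactly for all large $n$. One may take $\gamma=\min\{t,\frac12-2a^2\}$.
- For $a>1/2$ the gap $\Delta_n$ decays exponentially but never vanishes.

The model also shows that the threshold must grow with $\kappa$. Let $a<1/2$ and $\Delta_n=0$, and put $N=\Gamma-\mathbf A^{(n)}\mathbf A^{(n)T}\ge0$. From (8) and the symmetry of $\Gamma$,
$$w^\dagger Nw=n\mathbb 1,\qquad \bar w^\dagger N\bar w=n\mathbb 1+4a^2\sigma_z^{(n)},\qquad \bar w^\dagger N(\rho^{\otimes n})w=n(2t-1).$$
Apply the Cauchy–Schwarz inequality in each computational basis state and average. With $S_n$ a sum of $n$ independent fair signs,
$$1-2t\le\mathbb E\sqrt{1+4a^2S_n/n}\le1-\frac{4a^4}{3n}.$$
The last step uses $\sqrt{1+y}\le1+y/2-y^2/12$ for $|y|\le1$. Hence
$$n\ge\frac{2a^4}{3t}.$$
For fixed $a$ and $t\to0$ we have $\kappa=\Theta(1/t)$, so the number of copies grows at least linearly in $\kappa$.

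### 6.2 Three-parameter models with a prescribed threshold

We now show that *for every $k\in\{2,3,\dots\}\cup\{\infty\}$ there is a partially commuting model with $p=3$, $r=4$ and $d=16$ whose SLD bound is saturable on $n$ copies if and only if $n\ge k$.*

*Reduction to separability.* Let $G\ge0$ be a symmetric block operator on $\mathbb C^p\otimes\mathcal S$. Write $G_{ij}=K_i^\dagger K_j$, where the $K_i$ map $\mathcal S$ into an orthogonal space of dimension $pr$. Put $\rho=P/r$, assume $G(\rho)>0$, and consider
$$\rho_\theta=U_\theta\,\rho\,U_\theta^\dagger,\qquad U_\theta=\exp\Big[\tfrac12\sum_i\theta_i(K_i-K_i^\dagger)\Big].$$
The SLDs $L_i=K_i+K_i^\dagger$ satisfy $PL_iL_jP=G_{ij}$, so they commute partially. We may take $\mathbf X=F_Q^{-1}\mathbf L$, $V=F_Q^{-1}$ and $W=\mathcal I$. Here $\mathbf A=0$.

In this model $\Delta_n=0$ if and only if $G^{(n)}$ is separable. Necessity follows from (8), which gives $\Gamma=F_Q^{-1}G^{(n)}F_Q^{-1}$. Conversely, the random-sign construction of Lemma 2 realizes any separable $\Gamma$ with zero first moments, and Lemma 4 then applies with $E=0$.

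*A gap that closes on two copies.* Let $p=\dim\mathcal S=3$. The Tiles basis of [19] consists of five orthogonal real product vectors whose orthogonal complement contains no product vector. The projector onto this complement is symmetric and not separable. By Lemma 2(a), the segment joining it to the identity meets the boundary of the separable cone at a positive definite point. Boundary points with a unique supporting hyperplane are dense in the boundary [20, Sec. 2.2], so we can choose such a point $G_*>0$.

Let $h$ be its supporting functional. We identify $h$ with a symmetric block operator such that $h[u]=\sum_{ij}u_iu_jh_{ij}\ge0$ for all real $u$, and $\mathrm{Tr}(hG_*)=0$.

Suppose that the separable operator $G_*^{(2)}$ also had a nonzero supporting functional $H$. The partial expectation of $H$ in any state of the second copy vanishes on $G_*$ and is nonnegative on separable operators. It is therefore a nonnegative multiple of $h$. The same holds with the copies exchanged, so
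$$H[u]=h[u]\otimes\Lambda=\Lambda'\otimes h[u]$$
for some nonzero $\Lambda,\Lambda'\ge0$. A partial trace shows that $h[u]$ is a nonnegative quadratic form times $\Lambda'$. Then $h\ge0$, which contradicts $\mathrm{Tr}(hG_*)=0$.

Thus $G_*^{(2)}$ is an interior point of the separable cone. Close to $G_*$ there is consequently a non-separable $G_0>0$ with $G_0^{(2)}$ separable. Summing over pairs of copies shows that $G_0^{(j)}$ is separable for every $j\ge2$.

*Tuning the threshold.* Let $\tau>0$ be the least number for which $G_0+\tau\,\mathcal I\otimes\mathbb 1$ is separable. Enlarge the support by one dimension and take
$$G=G_0\oplus\epsilon\,\mathcal I.$$
Then $G^{(n)}$ is a direct sum of blocks $G_0^{(j)}+(n-j)\epsilon\,\mathcal I\otimes\mathbb 1$ with $0\le j\le n$. Only the blocks with $j=1$ can fail to be separable. Hence
$$\Delta_n=0\quad\Longleftrightarrow\quad(n-1)\epsilon\ge\tau.$$
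The choice $\epsilon=\tau/(k-1)$ gives a transversal model with threshold exactly $k$.

For $\epsilon=0$ the bound is never saturated, although (3), (4) and $V>Z_\rho[\mathbf A]$ all hold. Strictness in part (ii) of the Theorem therefore cannot be dropped.

## 7. Summary and outlook

Asymptotic saturability involves the optimal observables only through their moments in the state $\rho$. Exact saturability requires the corresponding relations at every state in the support. When these relations hold strictly, a number of copies independent of the dimension suffices. This settles finite-copy saturability for transversal models, and for all models up to an arbitrarily weak auxiliary pure state.

The Theorem leaves undecided the models in which (3) and (4) are solvable but the strict inequalities fail. Both outcomes occur there: full-rank commuting models are saturable, and the model with $\epsilon=0$ in Sec. 6.2 is not. The same construction shows that, for any symmetric $G_0>0$, the model built from $G_0\oplus0$ is saturable on finitely many copies exactly when $G_0$ is separable. A criterion covering all remaining cases would thus have to decide a separability problem.

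The exponent $c$ in (5) has not been optimized, and Sec. 6.1 shows only that it is at least one. Singular cost matrices, which describe nuisance parameters, are not covered by our argument.

## References

[1] R. Demkowicz-Dobrzański, W. Górecki and M. Guţă, Multi-parameter estimation beyond quantum Fisher information, *J. Phys. A* **53**, 363001 (2020).

[2] A. S. Holevo, *Probabilistic and Statistical Aspects of Quantum Theory* (North-Holland, 1982).

[3] M. Hayashi and K. Matsumoto, *J. Math. Phys.* **49**, 102101 (2008).

[4] J. Kahn and M. Guţă, *Commun. Math. Phys.* **289**, 597 (2009).

[5] K. Yamagata, A. Fujiwara and R. D. Gill, *Ann. Statist.* **41**, 2197 (2013).

[6] K. Matsumoto, *J. Phys. A* **35**, 3111 (2002).

[7] L. O. Conlon, J. Suzuki, P. K. Lam and S. M. Assad, The gap persistence theorem for quantum multiparameter estimation, arXiv:2208.07386 (revised version).

[8] C. Li, Closing a single-copy gap to the Holevo bound with two-copy measurements, arXiv:2609.36874.

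[9] C. Niu, J.-X. Liu, C. Wu, J. Fan and S. Yu, Explicit Holevo Cramér-Rao bound and its single-copy attainability, arXiv:2612.24809.

[10] P. Horodecki, Ł. Rudnicki and K. Życzkowski, *PRX Quantum* **3**, 010101 (2022).

[11] S. Ragy, M. Jarzyna and R. Demkowicz-Dobrzański, *Phys. Rev. A* **94**, 052108 (2016).

[12] J. Yang, S. Pang, Y. Zhou and A. N. Jordan, *Phys. Rev. A* **100**, 032104 (2019).

[13] J. Yang, S. Imai and L. Pezzè, A geometric criterion for optimal measurements in multiparameter quantum metrology, arXiv:2601.21801.

[14] E. Arthurs and J. L. Kelly, *Bell Syst. Tech. J.* **44**, 725 (1965).

[15] M. Tsang, Approaching the ultimate limit of quantum multiparameter estimation by many-body physics, arXiv:2603.17955.

[16] O. E. Barndorff-Nielsen and R. D. Gill, *J. Phys. A* **33**, 4481 (2000).

[17] M. Hayashi and Y. Ouyang, *Quantum* **7**, 1094 (2023).

[18] K. Yamaguchi and H. Tajima, Exact characterization of the Holevo bound by a quantum Fisher information family, arXiv:2609.31601.

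[19] C. H. Bennett, D. P. DiVincenzo, T. Mor, P. W. Shor, J. A. Smolin and B. M. Terhal, *Phys. Rev. Lett.* **82**, 5385 (1999).

[20] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed. (Cambridge University Press, 2014).
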